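\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\detz}{\det\nolimits_\zeta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Regular singular zeta-determinants via Green's formula]
{Zeta-determinants of regular singular Sturm--Liouville operators
via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lesch and Vertman expressed the zeta-determinant of a regular singular
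Sturm--Liouville operator on $[0,1]$ with separated boundary conditions as an
explicit multiple of a Wronskian. We give a short and elementary proof of their
formula, including the existence of the determinant. The boundary conditions
are treated simultaneously, and the constant comes from a single Bessel
integral. The proof also shows that their determinant class hypothesis on the
potential is unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the result}

The subject of this note is the zeta-determinant of
\begin{equation}\label{eq:H}
  H=-\frac{d^2}{dx^2}+\frac{\nu^2-1/4}{x^2}+\frac{V(x)}{x},
  \qquad \nu\ge 0,\quad 0<x\le 1,
\end{equation}
where $V$ is complex valued and little more than integrable. Such expressions
are the radial parts of Schr\"odinger operators and of Laplacians on cones
\cite{Che}. Their determinants enter the analytic torsion of conical spaces,
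see the introduction of \cite{LV}.

For regular operators, formulas for the determinant in terms of solutions of
the homogeneous equation go back to Levit and Smilansky \cite{LS} and to
Burghelea, Friedlander and Kappeler \cite{BFK}. Lesch \cite{Les} treated the
Friedrichs extension at a regular singularity. Kirsten, Loya and Park
\cite{KLP1} treated general self-adjoint extensions of explicit Bessel
operators. The general formula, Theorem~\ref{thm:Main} below, is due to Lesch
and Vertman \cite{LV}.

Their proof starts from the Br\"uning--Seeley resolvent expansion \cite{BS} and
from the determinant of the model operator found in \cite{Les}. It reaches the
Friedrichs extension of $H$ by a form perturbation and a variational formula.
The other boundary conditions are reduced to this one by factorizing $H$ up to
a compactly supported potential, pasting local resolvents, and commuting the
factors. For this reduction $V$ has to be of \emph{determinant class}. This is
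a set of resolvent estimates, which \cite{LV} verifies for potentials that are
real near $0$ and for certain perturbations of them.

We need none of these steps, and we use no result of \cite{LV}, \cite{Les} or
\cite{BS}. Apart from textbook facts on linear differential equations and
Hilbert--Schmidt operators, we quote only the formulas for Bessel functions
listed in Section~\ref{ss:Bessel}.

Our general scheme is well known. One writes the resolvent trace as the
logarithmic derivative of a characteristic function $F$ and reads off the
determinant from the behavior of $F$ at infinity. See \cite{Fri}, \cite{LT},
\cite{KM}, \cite{GK}, and, closest to our setting, \cite{HLV} and \cite{FPS}.
For \eqref{eq:H} the difficulty is to find that behavior. The solution
satisfying the Friedrichs condition at $0$ is governed by a Volterra equation
and was estimated by Kostenko, Sakhnovich and Teschl \cite[Lemma 2.2]{KST}. For
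the other boundary conditions this iteration breaks down, as Kostenko and
Teschl point out in \cite{KT}. They obtain the leading asymptotics of the Weyl
function, for real $V$, by passing to a Krein string.

We avoid estimating the solution adapted to $x=0$ for large spectral parameter.
Green's formula expresses $F$ as the integral of the solution adapted to the
\emph{regular} end point against one \emph{fixed} solution of $Hf=0$, and both
factors are easy to control. The identity itself is classical. To our knowledge
it has not been used to evaluate these determinants.

The rest of this section contains the definitions and the statements.
Section~\ref{sec:Sol} proves two estimates for solutions.
Section~\ref{sec:Res} identifies the resolvent trace with $F'/F$. In
Section~\ref{sec:Asy} we determine the asymptotics of $F$ and deduce the
theorems.

\subsection{Notation and the class of potentials}
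Put $\ell(x)=1-\log x$. Throughout, $V\colon(0,1)\to\C$ is measurable and
\begin{equation}\label{eq:V}
  \ell\, V\in L^1[0,1]\ \text{ if }\nu>0,\qquad
  \ell^2\, V\in L^1[0,1]\ \text{ if }\nu=0.
\end{equation}
These are the logarithmic conditions of \cite{LV}, where $1$ is likewise a
regular end point. The further assumption $V\in L^2_{\rm loc}$ made there will
not be needed. For $z\in\C$ the expression $H+z$ is again of the form
\eqref{eq:H}, \eqref{eq:V}, with potential $V(x)+zx$.

Solutions are taken in $AC^2(0,1]$, the space of $f\in C^1(0,1]$ with locally
absolutely continuous derivative. We write $f\sim g$ if $f/g\to1$ as $x\to0$.
The letter $C$ denotes constants which may change from line to line. The
Wronskian is $W(f,g)=fg'-f'g$, and $W(f,g)(0)$ is its limit as $x\to0$.
Green's formula reads
\begin{equation}\label{eq:Green}
  W(f,g)(0)=W(f,g)(1)+\int_0^1\bigl(f\,Hg-g\,Hf\bigr)\,dx .
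\end{equation}
The limit on the left exists whenever the integrand is integrable.

\subsection{The zeta-determinant}
We use the definition of \cite[Sec.~1.2]{LV}, cf.\ also \cite{LT}. Let $T$ be a
closed operator with trace class resolvent. Assume that $T+z$ is invertible for
all real $z\ge z_0$ and that for these $z$
\begin{equation}\label{eq:Exp}
\begin{gathered}
  \Tr(T+z)^{-1}=\frac a{\sqrt z}+\frac bz+R(z),\\
  \lim_{z\to\infty}zR(z)=0,\qquad \int_{z_0}^\infty|R(z)|\,dz<\infty .
\end{gathered}
\end{equation}
If $T$ is not invertible, then $\detz T:=0$. Otherwise choose a simple path
$\mathcal C$ from $0$ to $+\infty$ which avoids $\spec(-T)$ and follows the
positive axis near both ends. The zeta-function of $T$ is the continuation of
\[
  \zeta_T(s)=\frac{\sin\pi s}{\pi}\int_{\mathcal C}z^{-s}\Tr(T+z)^{-1}dz,
  \qquad \tfrac12<\Re s<1 .
\]
By \eqref{eq:Exp} it has a right derivative at $s=0$, and
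\begin{equation}\label{eq:Det}
  \log\detz T:=-\zeta_T'(0)
  =-\lim_{t\to\infty}\Bigl(\int_{\mathcal C_t}\Tr(T+z)^{-1}dz
     -2a\sqrt t-b\log t\Bigr),
\end{equation}
where $\mathcal C_t$ is the part of $\mathcal C$ between $0$ and $t$.

\subsection{Boundary conditions and normalized solutions}
A pair $\theta=(\theta_0,\theta_1)\in[0,\pi)^2$ is called \emph{admissible} if
$\theta_0=0$ or $0<\nu<1$. Set
\[
  \mu_0=\begin{cases}\nu,&\theta_0=0,\\-\nu,&\theta_0>0,\end{cases}
  \qquad\qquad
  \mu_1=\begin{cases}1/2,&\theta_1=0,\\-1/2,&\theta_1>0.\end{cases}
\]
By Proposition~\ref{p:Bocher} below, $Hf=0$ has a unique solution
$g_1\sim x^{\nu+1/2}$. If $\nu>0$ it also has solutions
$g_2\sim-\frac1{2\nu}x^{-\nu+1/2}$, and we fix one of them. The
\emph{normalized solutions} $\varphi,\psi$ of $Hf=0$ are given by
\begin{align*}
  \varphi&=\begin{cases}g_1,&\theta_0=0,\\
       -2\nu\,(g_2-\cot\theta_0\cdot g_1),&\theta_0>0,\end{cases}\\
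  \bigl(\psi(1),\psi'(1)\bigr)&=\begin{cases}(0,-1),&\theta_1=0,\\
       (1,-\cot\theta_1),&\theta_1>0.\end{cases}
\end{align*}
In particular $\varphi\sim x^{\mu_0+1/2}$, so $\varphi\in L^2[0,1]$.

The maximal operator is the closed operator in $L^2[0,1]$ with domain
\[
  \dom(H_{\max})=\{f\in L^2[0,1]\cap AC^2(0,1]\mid Hf\in L^2[0,1]\}.
\]
We let $H_\theta$ be its restriction to those $f$ which satisfy
\begin{equation}\label{eq:BC}
  W(f,\varphi)(0)=0,\qquad \sin\theta_1\cdot f'(1)+\cos\theta_1\cdot f(1)=0 .
\end{equation}
The functionals $f(1)$ and $f'(1)$ are continuous in the graph norm, and by
\eqref{eq:Green} so is $W(f,\varphi)(0)$. Hence $H_\theta$ is closed.

This is the operator $H(\theta_0,\theta_1)$ of \cite{LV}. There one writes
$f=c_1g_1+c_2g_2+\tilde f$, where $g_1,g_2$ is a fundamental system and
$\tilde f$ is a graph limit of functions vanishing near $0$. The condition
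imposed at $0$ is $\sin\theta_0\cdot c_1+\cos\theta_0\cdot c_2=0$. Since
$W(\tilde f,\varphi)(0)=0$ by continuity, the left hand side of this condition
is a fixed nonzero multiple of $W(f,\varphi)(0)$.

\subsection{The main result}
The first theorem shows that $\detz H_\theta$ exists, and the second one
computes it.

\begin{theorem}\label{thm:Exp}
Let $\nu\ge0$, let $V$ satisfy \eqref{eq:V}, and let $\theta$ be admissible.
Then $H_\theta+z$ is invertible for large real $z$, the resolvent of $H_\theta$
is of trace class, and \eqref{eq:Exp} holds for $T=H_\theta$ with $a=\frac12$
and $b=-\frac12(\mu_0+\mu_1)$.
\end{theorem}

\begin{theorem}\label{thm:Main}
Under the assumptions of Theorem~\ref{thm:Exp},
\begin{equation}\label{eq:Main}
  \detz H_\theta
  =\frac{\pi}{2^{\mu_0+\mu_1}\,\Gamma(\mu_0+1)\,\Gamma(\mu_1+1)}\;
   W(\psi,\varphi).
\end{equation}
\end{theorem}

Both statements are proved in \cite{LV} under the additional assumptions that
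$V\in L^2_{\rm loc}$ and, if $\theta_0>0$, that $V$ is of determinant class.

Here is the idea of the proof. Let $\psi_z$ be the solution of $(H+z)f=0$ with
the same Cauchy data at $1$ as $\psi$. The characteristic function is
$F(z)=W(\psi_z,\varphi)(0)$, and Green's formula gives
\begin{equation}\label{eq:Key}
  F(z)=W(\psi,\varphi)+z\int_0^1\psi_z\,\varphi\,dx .
\end{equation}
For large $z=k^2$ the function $\psi_z$ is close to a multiple of
$\sqrt x\,K_\nu(kx)$. The integral therefore concentrates at $x=0$, where
$\varphi$ may be replaced by $x^{\mu_0+1/2}$. What remains is
$\int_0^\infty t^{\mu_0+1}K_\nu(t)\,dt=2^{\mu_0}\Gamma(\mu_0+1)$, and this is
the source of the constant in \eqref{eq:Main}.

\section{Two estimates for the solutions of a regular singular equation}
\label{sec:Sol}

All error terms will be measured by one function $\eta$. For $t\ge0$ and $x>0$
put
\begin{gather*}
  \omega(t)=\begin{cases}\min(1,t)^{\min(1,2\nu)},&\nu>0,\\
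                          \log(1+t),&\nu=0,\end{cases}\\
  \eta(x)=\omega(x)+\int_0^1\omega(x/y)\,|V(y)|\,dy .
\end{gather*}

\begin{lemma}\label{l:eta}
The function $\eta$ is finite and nondecreasing, and
\begin{gather}
  \eta(tx)\le(1+t)\,\eta(x)\quad(t,x>0),\qquad
  \eta(x)\ge x/2\quad(x\le1),\label{eq:eta1}\\
  \int_0^1\eta(x)\,\frac{dx}{x}<\infty,\qquad \lim_{x\to0}\eta(x)=0 .
  \label{eq:eta2}
\end{gather}
\end{lemma}

\begin{proof}
The function $\omega$ is nondecreasing and concave, with $\omega(0)=0$ and
$\omega(1)\ge1/2$. This gives the monotonicity and \eqref{eq:eta1}. For
$0<y\le1$ the integral
\[
  \int_0^1\omega(x/y)\,\frac{dx}x=\int_0^{1/y}\omega(t)\,\frac{dt}t
\]
is at most $C\ell(y)$ if $\nu>0$ and at most $C\ell(y)^2$ if $\nu=0$. So the
integral in \eqref{eq:eta2} is finite by \eqref{eq:V} and Tonelli's theorem.
Finiteness of $\eta$ now follows from \eqref{eq:eta1}, and the limit in
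\eqref{eq:eta2} from monotonicity.
\end{proof}

\subsection{B\^ocher's theorem with a remainder}
Without the error bound, the following result goes back to B\^ocher
\cite{Boc}; see also \cite[Sec.~2]{LV}.

\begin{prop}\label{p:Bocher}
Let $\mu\in\{\nu,-\nu\}$. The equation $Hf=0$ has a solution
$f\sim x^{\mu+1/2}$, which is unique if $\mu=\nu$. Every such solution
satisfies
\begin{equation}\label{eq:Bocher}
  f(x)=x^{\mu+1/2}\bigl(1+O(\eta(x))\bigr),\qquad 0<x\le1 .
\end{equation}
\end{prop}

\begin{proof}
For $f=x^{\mu+1/2}h$ the equation becomes $(x^{2\mu+1}h')'=x^{2\mu}Vh$. On an
interval $(0,x_0]$ it is therefore enough to solve $h=1+Nh$, where
\[
  Nh(x)=\int_0^x t^{-2\mu-1}\int_c^t y^{2\mu}V(y)h(y)\,dy\,dt,\qquad
  c=\begin{cases}0,&\mu\ge0,\\x_0,&\mu<0.\end{cases}
\]
Interchanging the integrations gives
$|Nh(x)|\le\int_0^{x_0}\kappa(x,y)|V(y)h(y)|\,dy$ with
\[
  \kappa(x,y)=\begin{cases}
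    \frac1{2\nu}\bigl(1-(y/x)^{2\nu}\bigr)\,1_{\{y<x\}},&\mu>0,\\[2pt]
    \log(x/y)\,1_{\{y<x\}},&\mu=0,\\[2pt]
    \frac1{2\nu}\min(1,x/y)^{2\nu},&\mu<0 .
  \end{cases}
\]
In each case $\kappa(x,y)\le C\omega(x/y)$, hence
$|Nh(x)|\le C\eta(x)\|h\|_\infty$. For small $x_0$ the map $N$ is thus a
contraction on the bounded continuous functions on $(0,x_0]$, and the solution
of $h=1+Nh$ is $1+O(\eta)$. Continuing $f$ to $(0,1]$, we obtain a solution
$f_\mu$ which satisfies \eqref{eq:Bocher}.

The solution $f_\nu\int_x^{x_1}f_\nu^{-2}$, with $x_1$ small, is not
$O(x^{\nu+1/2})$. This proves uniqueness for $\mu=\nu$. If $\nu>0$, then every
solution $f\sim x^{-\nu+1/2}$ is the sum of $f_{-\nu}$ and a multiple of
$f_\nu$. It satisfies \eqref{eq:Bocher} because $x^{2\nu}\le\eta(x)$.
\end{proof}

\subsection{Comparison with Bessel functions}\label{ss:Bessel}
We use the following facts about the modified Bessel functions
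\cite[\S\S10.25, 10.28, 10.30, 10.37, 10.40, (10.43.19)]{DLMF}. On $(0,\infty)$
both $I_\nu$ and $K_\nu$ are positive, $I_\nu$ increases and $K_\nu$ decreases.
In the sector $|\arg w|\le\pi/4$, as $w\to\infty$,
\begin{equation}\label{eq:BesselInf}
\begin{split}
  I_\nu(w),\ I_\nu'(w)&=(2\pi w)^{-1/2}\,e^{w}\,\bigl(1+O(1/|w|)\bigr),\\
  K_\nu(w),\ -K_\nu'(w)&=(\pi/2w)^{1/2}\,e^{-w}\,\bigl(1+O(1/|w|)\bigr).
\end{split}
\end{equation}
As $w\to0$, $I_\nu(w)$ is asymptotic to a positive multiple of $w^\nu$, and
$K_\nu(w)$ to a positive multiple of $w^{-\nu}$, or to $-\log w$ if $\nu=0$.
Comparing the behavior at $0$ and at $\infty$ we get, for $w$ in the sector and
$t>0$,
\begin{equation}\label{eq:BesselBound}
\begin{gathered}
  |I_\nu(w)|\le CI_\nu(\Re w),\qquad |K_\nu(w)|\le CK_\nu(\Re w),\\
  I_\nu(t)K_\nu(t)\le C\omega(1/t).
\end{gathered}
\end{equation}
For $\Re k>0$ and $\mu=\pm\nu$ with $\mu>-1$ one has
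\begin{equation}\label{eq:Mellin}
  \int_0^\infty x^{\mu+1}K_\nu(kx)\,dx=2^\mu\,\Gamma(\mu+1)\,k^{-\mu-2}.
\end{equation}
Finally, $p_k(x)=\sqrt x\,I_\nu(kx)$ and $q_k(x)=\sqrt x\,K_\nu(kx)$ solve
$(H+k^2)f=0$ for $V=0$, and $W(q_k,p_k)=1$.

From now on $k$ lies in $S=\{k\in\C\mid|\arg k|\le\pi/4,\ \Re k\ge1\}$, and we
write $r=\Re k$. Note that $r\le|k|\le\sqrt2\,r$. The next estimate is a
version of \cite[Lemma 2.6]{KST}.

\begin{prop}\label{p:Volterra}
Let $k\in S$ and $(H+k^2)f=0$. Put $A=W(f,p_k)(1)$ and $B=W(q_k,f)(1)$. Then
for $0<x\le1$
\[
  |f(x)-Aq_k(x)-Bp_k(x)|
  \le C\bigl(e^{C\eta(1/r)}-1\bigr)\bigl(|A|+e^{2r}|B|\bigr)\,q_r(x),
\]
where $C$ depends only on $\nu$.
\end{prop}

\begin{proof}
The function $f_0=Aq_k+Bp_k$ has the same Cauchy data at $1$ as $f$. By
variation of constants,
\[
  f(x)-f_0(x)=\int_x^1\bigl(q_k(x)p_k(y)-p_k(x)q_k(y)\bigr)
     \frac{V(y)}y\,f(y)\,dy .
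\]
By \eqref{eq:BesselBound} and since $p_r/q_r$ increases, the bracket is bounded
by $Cq_r(x)p_r(y)$ for $x\le y$. For the same reasons $|f_0|\le mq_r$, where
$m=C(|A|+e^{2r}|B|)$. Hence $d=|f-f_0|/q_r$ satisfies
\[
  d(x)\le\int_x^1\rho(y)\bigl(m+d(y)\bigr)dy,\qquad
  \rho(y)=C\,I_\nu(ry)K_\nu(ry)\,|V(y)| .
\]
By \eqref{eq:BesselBound} we have $\int_0^1\rho\le C\eta(1/r)$, so Gronwall's
inequality gives $m+d\le m\,e^{C\eta(1/r)}$.
\end{proof}

\begin{cor}\label{c:Crude}
Let $(H+z)f=0$. Then for $0<x\le1$, with $C$ locally uniform in $z\in\C$,
\begin{align}
  x|f'(x)|&\le C\max_{[x/2,\,x]}|f|,\label{eq:Deriv}\\
  |f(x)|+x|f'(x)|&\le C\bigl(|f(1)|+|f'(1)|\bigr)\,x^{1/2-\nu}\ell(x).
  \label{eq:Crude}
\end{align}
\end{cor}

\begin{proof}
The equation has the form $f''=Qf$ with $x\int_{x/2}^x|Q|\le C$. Thus
\eqref{eq:Deriv} follows from Taylor's formula
\[
  \tfrac x2f'(x)=f(x)-f(\tfrac x2)+\int_{x/2}^x(y-\tfrac x2)\,Q(y)f(y)\,dy .
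\]
The bound for $|f|$ in \eqref{eq:Crude} is Proposition~\ref{p:Volterra} for
$k=1$ and the potential $V(x)+(z-1)x$. The bound for $x|f'|$ then follows from
\eqref{eq:Deriv}.
\end{proof}

\section{The characteristic function and the trace of the resolvent}
\label{sec:Res}

\subsection*{Standing assumptions}
We fix an admissible $\theta$ and write $\mu=\mu_0$. Admissibility will enter
only through the inequalities
\[
  \mu>-1,\qquad \delta:=2+\mu-\nu>0 .
\]
Recall that $\psi_z$ solves $(H+z)f=0$ and has the Cauchy data of $\psi$ at
$1$. By \eqref{eq:Crude} we have $\psi_z\varphi=O(x^{\delta-1}\ell)$, which is
integrable. So by \eqref{eq:Green} the limit $F(z)=W(\psi_z,\varphi)(0)$ exists
and is given by \eqref{eq:Key}. In particular $F(0)=W(\psi,\varphi)$.

\subsection{The derivative of the characteristic function}
In this section $z$ is fixed, and no uniformity as $z\to\infty$ is required.

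\begin{lemma}\label{l:phi}
For each $z\in\C$ there is a solution $\varphi_z\sim x^{\mu+1/2}$ of
$(H+z)f=0$ such that
\begin{equation}\label{eq:phi}
  W(\varphi_z,\varphi)(0)=0,\qquad
  W(\psi_w,\varphi_z)(0)=F(w)\quad\text{for all }w\in\C .
\end{equation}
\end{lemma}

\begin{proof}
Let $u\sim x^{\nu+1/2}$ be the solution of $(H+z)u=0$ from
Proposition~\ref{p:Bocher}, and let $v$ be a second solution with $W(v,u)=1$.
By Corollary~\ref{c:Crude}, $|u|+x|u'|=O(x^{\nu+1/2})$ and
$|v|+x|v'|=O(x^{1/2-\nu}\ell)$. Since $\delta>0$, we may define
\[
  \chi(x)=u(x)\int_0^xv\varphi-v(x)\int_0^xu\varphi .
\]
Its derivative is obtained by replacing the outer factors $u,v$ by $u',v'$.
Hence
\[
  (H+z)\chi=-\varphi,\qquad |\chi|+x|\chi'|=O(x^{\mu+5/2}\ell).
\]
Thus $\varphi_z:=\varphi+z\chi$ solves $(H+z)f=0$, and
$\varphi_z\sim x^{\mu+1/2}$. If $f$ is $\varphi$ or $\psi_w$, then
\eqref{eq:Crude} gives $W(f,\chi)=O(x^\delta\ell^2)$, which tends to $0$. This
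proves \eqref{eq:phi}.
\end{proof}

Taking $w=z$ in \eqref{eq:phi} shows that the constant $W(\psi_z,\varphi_z)$
equals $F(z)$. As the Cauchy data of $\psi_w$ at $1$ do not depend on $w$, it
follows that $W(\psi_w,\varphi_z)(1)=F(z)$ for all $w$. Green's formula for
$\psi_w$ and $\varphi_z$ therefore reads
\[
  F(w)-F(z)=(w-z)\int_0^1\psi_w\,\varphi_z\,dx .
\]
Divide by $w-z$ and let $w\to z$. We have $\psi_w\to\psi_z$ pointwise, and
\eqref{eq:Crude} provides an integrable majorant. So $F$ is entire and
\begin{equation}\label{eq:Fprime}
  F'(z)=\int_0^1\psi_z\,\varphi_z\,dx .
\end{equation}

\subsection{The trace formula}
The next formula is familiar in the self-adjoint regular and limit circle
cases, cf.\ \cite{GK}, \cite{FPS}.

\begin{prop}\label{p:Trace}
The operator $H_\theta+z$ is invertible if and only if $F(z)\ne0$. In that case
its inverse is of trace class and
\[
  \Tr(H_\theta+z)^{-1}=F'(z)/F(z).
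\]
\end{prop}

\begin{proof}
If $F(z)=0$, then $\psi_z$ is a nonzero multiple of $\varphi_z$. It thus lies
in $L^2$ and satisfies both conditions \eqref{eq:BC}, so $H_\theta+z$ has a
kernel.

Now let $F(z)\neq0$. An element of $\ker(H_\theta+z)$ equals $c\psi_z$ by the
condition at $1$, and $cF(z)=0$ by the condition at $0$. So $H_\theta+z$ is
injective. Put
\[
  G(x,y)=F(z)^{-1}\,\varphi_z(\min(x,y))\,\psi_z(\max(x,y)).
\]
We first show that $G$ is the kernel of a trace class operator. Choose $\beta$
with $\max(0,-\mu,1-\delta)<\beta<1$ and write
\begin{equation}\label{eq:Factor}
\begin{gathered}
  G(x,y)=G(1,y)-\int_0^1J(x,t)M(t,y)\,dt,\\
  J(x,t)=t^{-\beta}\,1_{\{x<t\}},\qquad M(t,y)=t^\beta\,\partial_tG(t,y).
\end{gathered}
\end{equation}
Since $G(1,\cdot)$ is a multiple of $\varphi_z\in L^2$, the first term defines
an operator of rank at most one. The kernel $J$ is square integrable because
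$\beta<1$. By Corollary~\ref{c:Crude},
\[
  |M(t,y)|\le C\begin{cases}
     t^{\beta+\mu-1/2}\;y^{1/2-\nu}\ell(y),&t<y,\\
     t^{\beta-\nu-1/2}\ell(t)\;y^{\mu+1/2},&y<t .
  \end{cases}
\]
On each triangle we integrate first over the smaller variable, using
$\beta+\mu>0$ and $\mu>-1$ respectively. This gives
\[
  \iint|M|^2\le C\int_0^1s^{2\beta+2\delta-3}\,\ell(s)^2\,ds<\infty .
\]
So the second term in \eqref{eq:Factor} is a product of two Hilbert--Schmidt
operators, and $G$ is of trace class. The trace of this product is
$\iint J(x,t)M(t,x)\,dt\,dx$. Hence \eqref{eq:Factor} and \eqref{eq:Fprime}
yield
\[
  \Tr G=\int_0^1G(x,x)\,dx=F'(z)/F(z).
\]

It remains to see that $(H_\theta+z)G$ is the identity. Let $h\in L^2[0,1]$
vanish near $0$. Since $W(\psi_z,\varphi_z)=F(z)$, the function
\[
  Gh(x)=\frac1{F(z)}\Bigl(\psi_z(x)\int_0^x\varphi_zh
        +\varphi_z(x)\int_x^1\psi_zh\Bigr)
\]
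solves $(H+z)f=h$. It is a multiple of $\varphi_z$ near $0$, and its Cauchy
data at $1$ are a multiple of those of $\psi$. So it lies in $\dom(H_\theta)$.
Such $h$ are dense, $G$ is bounded and $H_\theta$ is closed. Therefore
$(H_\theta+z)Gh=h$ for all $h\in L^2[0,1]$.
\end{proof}

\section{The asymptotics of the characteristic function}\label{sec:Asy}

We keep the assumptions of Section~\ref{sec:Res} and put
$\gamma=2^{\mu_0}\,\Gamma(\mu_0+1)/\sqrt{2\pi}$.

\begin{prop}\label{p:Asy}
As $k\to\infty$ in $S$,
\[
  F(k^2)=\gamma\,k^{-\mu_0-\mu_1}\,e^{k}\,\bigl(1+O(\eta(1/r))\bigr).
\]
\end{prop}

\begin{proof}
Write $\varepsilon=\eta(1/r)$. By Lemma~\ref{l:eta}, $\varepsilon\to0$ and
$1/r\le2\varepsilon$. We apply Proposition~\ref{p:Volterra} to $f=\psi_{k^2}$.
If $\theta_1=0$, then $A=I_\nu(k)$. If $\theta_1>0$, then
$A=kI_\nu'(k)+(\frac12+\cot\theta_1)I_\nu(k)$. The coefficient $B$ is given by
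the same expressions with $-K_\nu$ in place of $I_\nu$. In both cases
\eqref{eq:BesselInf} yields
\begin{equation}\label{eq:AB}
  A=(2\pi)^{-1/2}\,k^{-\mu_1}e^k\bigl(1+O(1/r)\bigr),\qquad
  B=O(r^{-\mu_1}e^{-r}).
\end{equation}
In particular $e^{2r}|B|\le C|A|$ for large $r$, and
$|Bp_k(x)|\le C|B|I_\nu(r)\le C$. Consequently, uniformly in $0<x\le1$,
\[
  \psi_{k^2}(x)=A\sqrt x\,\bigl(K_\nu(kx)+O(\varepsilon K_\nu(rx))\bigr)+O(1).
\]
By \eqref{eq:Bocher}, $\varphi(x)=x^{\mu+1/2}(1+O(\eta(x)))$. Here $\eta$ is
bounded on $(0,1]$, and $\eta(x)\le(1+rx)\varepsilon$ by \eqref{eq:eta1}. We
multiply the two expansions and integrate:
\begin{multline*}
  \int_0^1\psi_{k^2}\,\varphi\,dx=A\int_0^1x^{\mu+1}K_\nu(kx)\,dx\\
  +O\Bigl(\varepsilon|A|\int_0^\infty x^{\mu+1}(1+rx)K_\nu(rx)\,dx\Bigr)+O(1).
\end{multline*}
The substitution $t=rx$ shows that the integral in the error term is a finite
constant times $r^{-\mu-2}$. Extending the first integral on the right to
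$(0,\infty)$ changes it by at most
\[
  C\int_0^\infty x^{\mu+2}K_\nu(rx)\,dx\le Cr^{-\mu-3}
  \le C\varepsilon\,r^{-\mu-2}.
\]
Hence \eqref{eq:Key} and \eqref{eq:Mellin} give
\[
  F(k^2)=A\,k^{-\mu}\bigl(2^\mu\,\Gamma(\mu+1)+O(\varepsilon)\bigr)+O(r^2).
\]
By \eqref{eq:AB}, $A$ grows exponentially, so the term $O(r^2)$ can be absorbed
into $O(\varepsilon)$. Inserting \eqref{eq:AB} finishes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm:Exp} and \ref{thm:Main}}
Put $a=\frac12$ and $b=-\frac12(\mu_0+\mu_1)$. By Proposition~\ref{p:Asy}, for
$k\in S$ with $r$ large we can write
\begin{equation}\label{eq:E}
  F(k^2)=\gamma\,k^{2b}\exp\bigl(k+E(k)\bigr),\qquad E(k)=O(\eta(1/r)),
\end{equation}
with $E$ holomorphic. In particular $F(z)\ne0$ for large real $z$, and by
Proposition~\ref{p:Trace} the resolvent exists there and is of trace class.

For large real $k$ the disc $|w-k|\le k/2$ lies in $S$, and $\Re w\ge k/2$ on
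it. Cauchy's estimate and \eqref{eq:eta1} give $E'(k)=O(\eta(1/k)/k)$. The
logarithmic derivative of \eqref{eq:E} with respect to $z=k^2$ is therefore
\[
  \Tr(H_\theta+z)^{-1}=\frac a{\sqrt z}+\frac bz+R(z),\qquad
  R(z)=\frac{E'(\sqrt z)}{2\sqrt z}=O\Bigl(\frac{\eta(z^{-1/2})}{z}\Bigr).
\]
The two conditions on $R$ in \eqref{eq:Exp} follow from \eqref{eq:eta2}. This
proves Theorem~\ref{thm:Exp}.

If $F(0)=W(\psi,\varphi)$ vanishes, then $H_\theta$ is not invertible and both
sides of \eqref{eq:Main} are zero. Otherwise Proposition~\ref{p:Trace} shows
that
\[
  \exp\int_{\mathcal C_t}\Tr(H_\theta+z)^{-1}dz=\frac{F(t)}{F(0)},
\]
and \eqref{eq:Det} and \eqref{eq:E} give
\[
  \detz H_\theta=\lim_{t\to\infty}\frac{F(0)\,t^b\,e^{\sqrt t}}{F(t)}
  =\frac{F(0)}\gamma
  =\frac{\sqrt{2\pi}}{2^{\mu_0}\,\Gamma(\mu_0+1)}\;W(\psi,\varphi).
\]
This is \eqref{eq:Main}, since $2^{\mu_1}\Gamma(\mu_1+1)=\sqrt{\pi/2}$ for both
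$\mu_1=\frac12$ and $\mu_1=-\frac12$. \qed

\begin{remark}
We never used that $\cot\theta_0$ and $\cot\theta_1$ are real, so both theorems
remain true when these are replaced by complex numbers. As in \cite{LV}, the
case $\nu=0$, $\theta_0>0$ is excluded. There the zeta-function has a
logarithmic singularity at $s=0$ already for $V=0$ \cite{KLP2}, and the
determinant \eqref{eq:Det} is not defined.
\end{remark}

\end{document}
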